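\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\eqd}{\stackrel{D}{=}}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}}
\newcommand{\skal}[2]{\langle #1,#2\rangle}
\newcommand{\eins}{{\bf 1}}
\newcommand{\bnull}{{\bf 0}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\be}{{\bf e}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bp}{{\bf p}}
\newcommand{\br}{{\bf r}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
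\newcommand{\bW}{{\bf W}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bth}{\boldsymbol{\theta}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Unimodality of Self-decomposable Laws and Brunn--Minkowski Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Yamazato's theorem, every self-decomposable law on the line is unimodal. In higher dimensions this is known for symmetric laws and is open in general. We prove that the multivariate statement is equivalent to a Brunn--Minkowski inequality for L\'evy's concentration function, and also to a logarithmic form of that inequality. It is further equivalent to the uniqueness of the mode of finite sums of gamma vectors with Gaussian noise. Already this special case contains the logarithmic Brunn--Minkowski inequality of convex geometry. Using the recent proof of the latter, we establish both inequalities for symmetric self-decomposable laws and symmetric sets, and an $L^2$ version for all self-decomposable laws and all convex bodies. The unimodality problem itself is not settled here.
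\end{abstract}

\section{Introduction}\label{secintro}
A random vector $\bX$ in $\RR^n$ is {\em self-decomposable} ($SD$) if each of its contractions is a convolution factor of it, that is, for $0<b<1$,
\[
\bX\eqd b\bX+\bZ_b
\]
with $\bZ_b$ independent of $\bX$. Stable laws and generalised gamma convolutions are of this kind, and~\cite{Sa99} is the standard reference. Much work has gone into deciding which multivariate models are $SD$. Extending a result of Grigelionis~\cite{Gr07}, Buchmann, Lu and Madan~\cite{BLM} proved that Brownian motion weakly subordinated by a Thorin subordinator is $SD$ if it is driftless. They also showed that, under moment and nondegeneracy conditions, a drift destroys the property when $n\ge2$. Behind such criteria lies the question of what self-decomposability says about the shape of a law.

On the line, the main answer is the theorem of Yamazato~\cite{Ya78} that $SD$ laws are unimodal. For $n\ge2$, Olshen and Savage~\cite{OS70} introduced {\em star unimodality}, which asks that the density decrease along every ray from some point. Symmetric stable laws and symmetric $SD$ laws have this property, by Kanter~\cite{Ka77} and Wolfe~\cite{Wo78} respectively (see also~\cite{DJ88}). To our knowledge, the problem for general $SD$ laws is open for every $n\ge2$, even within the Thorin class.

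A problem of a quite different origin was posed by B\"or\"oczky, Lutwak, Yang and Zhang~\cite{BLYZ12}. They conjectured that, for origin-symmetric convex bodies, the Brunn--Minkowski inequality remains true when support functions are averaged geometrically. Saroglou~\cite{Sar15,Sar16} related this {\em logarithmic Brunn--Minkowski inequality} to the (B)-inequality, known for Gaussian measures from~\cite{CFM04}, and showed that it passes from volume to all even log-concave measures. Eskenazis, Nayar and Tkocz~\cite{ENT18} obtained the (B)-inequality for certain Gaussian mixtures, among them the symmetric stable laws of index at most one. The conjecture was proved in a preprint of September 2026~\cite{OAI26} and extended to centred bodies in~\cite{LSX26}. Optimally translated bodies appear in work on Dar's conjecture~\cite{XL16,Dar26}, and~\cite{Dar26} contains a (B)-type theorem for R\'enyi entropies.

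We show here that the two problems are closely connected. The link is L\'evy's concentration function
\begin{equation}\label{defQ}
Q_\bX(K):=\sup_{\bx\in\RR^n}\PP(\bX\in\bx+K).
\end{equation}
Our main theorem states that all $SD$ laws are star unimodal if and only if all their concentration functions satisfy the Brunn--Minkowski inequality, and if and only if they all satisfy a logarithmic version of it. It also shows that the whole problem is contained in a much weaker statement, namely that a finite sum of gamma vectors and a Gaussian vector has only one highest point. Any proof of that statement would reprove the logarithmic Brunn--Minkowski inequality, which accounts for the difficulty of extending Yamazato's argument.

We do not decide whether these equivalent statements are true. We prove the two inequalities when the law and the sets are symmetric. Without any symmetry, we prove the Brunn--Minkowski inequality when the supremum in~\eqref{defQ} is replaced by an $L^2$ norm. These results use~\cite{OAI26}, whereas the main theorem does not.

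Section~\ref{secprel} fixes the notation and collects preliminary results. The equivalences are stated in Theorem~\ref{thmequiv}, and the unconditional inequalities in Theorem~\ref{thmsym} and Corollary~\ref{corL2}. Section~\ref{secex} treats examples and ends with what remains open. All proofs are in Section~\ref{secproofs}.

\section{Notation and Preliminary Results}\label{secprel}
\noindent{\bf Notation.} Vectors are columns, $\be_1,\dots,\be_n$ is the canonical basis, and $\be:=\be_1+\dots+\be_n$. Inequalities, exponentials and absolute values of vectors are taken componentwise, and $[\bx,\by]:=\{\bz:\bx\le\bz\le\by\}$. We write $\|\cdot\|$ for the Euclidean norm, $\DD$ for its closed unit ball and $|K|$ for the volume of a set $K$. The letter $\bW$ always denotes a standard Gaussian vector, independent of everything else. A {\em mode} of a continuous function is a point where it attains its global maximum.\\[1mm]
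\noindent{\bf Self-decomposability.} We write $\bX\sim SD^n$ if $\bX$ is $n$-dimensional and $SD$. Gaussian and gamma laws are $SD$. The property is preserved by affine maps, by joining independent vectors into one, and by convergence in law. A law is {\em symmetric} if $\bX\eqd-\bX$.

We write $\bX\sim MG^n$ if $\bX\eqd\sum_{k=1}^mG_k\by_k$ for independent gamma variables $G_k$ and vectors $\by_k\in[0,\infty)^n$. These are the marginal laws of the matrix gamma subordinators in~\cite{BLM}. Their limits in law are the generalised gamma convolutions $GGC^n$, so that $MG^n\subseteq GGC^n\subseteq SD^n$.

Lemmas~\ref{lemapprox}--\ref{lemQ} below are proved in Subsection~\ref{subprel}.

\begin{lemma}\label{lemapprox}
Every $\bX\sim SD^n$ is a limit in law of each of the following.\\[1mm]
(i) Vectors $\bc+B\bU$, where $B$ is a matrix and $\bU$ has independent components with densities $a_ju^{a_j-1}$ on $(0,1)$, $0<a_j<1$.\\[1mm]
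(ii) If $\bX$ is symmetric, vectors $B\bU$, where $\bU$ has independent components with densities $\frac12a_j|u|^{a_j-1}$ on $(-1,1)$, $0<a_j<1$.\\[1mm]
(iii) $SD$ vectors whose density is Lipschitz, vanishes at infinity and has exactly one mode.
\end{lemma}

\noindent{\bf Star unimodality.} Following~\cite{OS70}, $\bX$ is {\em star unimodal} if there is a centre $\bm\in\RR^n$ such that
\begin{equation}\label{defstar}
\EE\,g\big(\bm+(\bX-\bm)/b\big)\ge b^n\,\EE\,g(\bX)
\end{equation}
for all $0<b<1$ and all bounded Borel functions $g\ge0$. If $\bX$ has a continuous density $f$, this means that
\begin{equation}\label{defstarf}
f(\bm+b\bx)\ge f(\bm+\bx),\qquad\bx\in\RR^n,\ 0<b<1.
\end{equation}

\begin{lemma}\label{lemstar}
(i) Star unimodality is preserved by invertible affine maps and by convergence in law.\\[1mm]
(ii) Let $f\ge0$ be continuous on $\RR^n$, vanish at infinity and satisfy~\eqref{defstarf}. If $\{f>0\}$ is nonempty and $f$ is real-analytic there, then $\bm$ is the only mode of $f$.
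\end{lemma}

\noindent{\bf Concentration functions.} For sets $K,L$ and $0<t<1$, put $K_t:=(1-t)K+tL$. We say that $\bX$ {\em satisfies} (BM) if
\begin{equation}\tag{BM}
Q_\bX(K_t)\ge Q_\bX(K)^{1-t}\,Q_\bX(L)^t
\end{equation}
for all nonempty compact convex sets $K,L\subseteq\RR^n$ and all $0<t<1$. We say that $\bX$ {\em satisfies} (LBM) if
\begin{equation}\tag{LBM}
\bs\mapsto Q_\bX([\bnull,e^\bs])\quad\mbox{is log-concave on }\RR^n.
\end{equation}

\begin{lemma}\label{lemQ}
(i) If $\bX_k\to\bX$ in law and the compact sets $C_k$ converge to $C$ in the Hausdorff metric, then $\limsup_kQ_{\bX_k}(C_k)\le Q_\bX(C)$.\\[1mm]
(ii) Both {\rm(BM)} and {\rm(LBM)} are preserved by convergence in law.\\[1mm]
(iii) If $\bX$ satisfies {\rm(BM)}, then so does every affine image of $\bX$, in any dimension.
\end{lemma}

\noindent{\bf Logarithmic Brunn--Minkowski inequality.} A convex body is a compact convex set with nonempty interior, and it is symmetric if $K=-K$. With $h_K$ denoting the support function, symmetric convex bodies have the logarithmic mean
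\[
K\circ_tL:=\big\{\bx:\skal\bx\bu\le h_K(\bu)^{1-t}h_L(\bu)^t\mbox{ for all }\bu\big\}\subseteq K_t.
\]
The following is~\cite[Theorem~1.1]{OAI26}; see also~\cite[Theorem~1.1]{LSX26}.

\begin{theorem}\label{thmlogBM}
If $K,L\subseteq\RR^n$ are symmetric convex bodies and $0<t<1$, then $|K\circ_tL|\ge|K|^{1-t}|L|^t$.
\end{theorem}

\noindent Equivalently, for all vectors $\bp_1,\dots,\bp_m$ spanning $\RR^n$,
\begin{equation}\label{slabs}
\bs\mapsto\big|\{\bx:|\skal{\bp_i}\bx|\le e^{s_i},\ 1\le i\le m\}\big|\quad\mbox{is log-concave on }\RR^m.
\end{equation}
Indeed, the logarithmic mean of two such polytopes lies in the polytope with the interpolated $\bs$. For the converse, take $e^{s_i}$ to be the support numbers of $K$ and $L$, and let $\bp_i$ run through a dense sequence of directions.

We also use Pr\'ekopa's theorem~\cite{Pr73} that integrating out some variables of a log-concave function leaves a log-concave function.\\[1mm]
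\noindent{\bf A bivariate gamma convolution.} The next result lets a self-decomposable law carry an interval of random length (see Subsection~\ref{subTV} for a proof). It says that the uniform law is a Dirichlet mean of order $2-b$. The case of order one is due to Diaconis and Kemperman, and the computation is the usual Stieltjes inversion of that theory (see~\cite{JRY08}).

\begin{proposition}\label{propTV}
Let $0<b<1$ and $r>0$. If $(T,V)$ has a density proportional to $t^{-b}e^{-rt}\eins_{\{0<v<t\}}$, then $(T,V)\sim GGC^2$.
\end{proposition}

\section{Main Results}\label{secmain}
\noindent{\bf Equivalent conditions.} Our main result identifies the multivariate form of Yamazato's theorem with two geometric inequalities (see Subsections~\ref{subconv}--\ref{subLBM} for a proof).

\begin{theorem}\label{thmequiv}
The following statements, each of them made for all $n\ge1$, are equivalent:\\[1mm]
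(i) every $\bX\sim SD^n$ is star unimodal;\\[1mm]
(ii) every $\bX\sim MG^n$ is star unimodal;\\[1mm]
(iii) if $\bX\sim MG^n$ and $\bN$ is an independent nondegenerate Gaussian vector, then the density of $\bX+\bN$ has exactly one mode;\\[1mm]
(iv) every vector of $n$ independent gamma variables satisfies {\rm(BM)};\\[1mm]
(v) every $\bX\sim SD^n$ satisfies {\rm(BM)};\\[1mm]
(vi) every $\bX\sim SD^n$ satisfies {\rm(LBM)}.
\end{theorem}

\begin{corollary}\label{corhard}
Theorem~\ref{thmlogBM} can be deduced from any one of the statements (i)--(vi), by an argument that does not use~\cite{OAI26}.
\end{corollary}

\begin{remark}
The proof changes the dimension, and the equivalences are not claimed for a fixed $n$. Statement (iii) says nothing about local maxima or the shape of level sets. It only rules out an exact tie for the highest point, and yet it forces every $SD$ density to decrease along rays.\halmos
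\end{remark}

\begin{remark}\label{remweak}
In (iv) and (v) it is enough to have (BM) with a factor $c_n$ on the right-hand side, where $c_n$ depends only on the dimension and $c_n^{1/n}\to1$. To see this, apply the weaker inequality to $N$ independent copies of $\bX$ and the sets $K^N$ and $L^N$, take $N$th roots, and let $N\to\infty$.\halmos
\end{remark}

\noindent{\bf Sufficient conditions.} The next two results are unconditional (see Subsection~\ref{subsym} for their proofs). The first extends the inequalities of~\cite{Sar16} and~\cite{ENT18} to the symmetric $SD$ laws, which in general are neither log-concave nor Gaussian mixtures.

\begin{theorem}\label{thmsym}
Let $\bX\sim SD^n$ be symmetric. Then $\bX$ satisfies {\rm(LBM)}. For symmetric convex bodies $K,L$ and $0<t<1$, we have $Q_\bX(K)=\PP(\bX\in K)$ and
\begin{equation}\label{symineq}
\PP(\bX\in K\circ_tL)\ge\PP(\bX\in K)^{1-t}\,\PP(\bX\in L)^t.
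\end{equation}
In particular, the inequality in {\rm(BM)} holds for such $K$ and $L$.
\end{theorem}

For $1\le p\le\infty$, let $Q_{\bX,p}(K)$ be the $L^p(\RR^n)$ norm of $\bx\mapsto\PP(\bX\in\bx+K)$. Since $Q_{\bX,1}(K)=|K|$, the analogue of (BM) for $p=1$ is the classical Brunn--Minkowski inequality. By Theorem~\ref{thmequiv}, the case $p=\infty$ is the unimodality problem. The case $p=2$ holds with no symmetry assumption on the law or on the sets.

\begin{corollary}\label{corL2}
If $\bX\sim SD^n$, $K,L\subseteq\RR^n$ are convex bodies and $0<t<1$, then
\[
Q_{\bX,2}(K_t)\ge Q_{\bX,2}(K)^{1-t}\,Q_{\bX,2}(L)^t.
\]
\end{corollary}

\section{Examples}\label{secex}
\noindent{\bf Weak variance generalised gamma convolutions.} Let $(\bX(u))_{u\ge0}$ be a driftless Brownian motion weakly subordinated by a Thorin subordinator. This process is symmetric, and it is $SD$ by~\cite[Theorem~3.1]{BLM}. Hence~\eqref{symineq} holds for every $\bX(u)$. Taking $K$ and $L$ to be dilates of a unit ball, we find that
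\[
s\mapsto\PP\big(\|\bX(u)\|_*\le e^s\big)
\]
is log-concave for every norm $\|\cdot\|_*$. This covers the driftless weak variance alpha-gamma process. The same conclusions hold for symmetric stable laws of every index.\\[1mm]
\noindent{\bf Confinement of paths.} Let $(\bX(u))_{u\ge0}$ be a symmetric $SD$ L\'evy process with right-continuous paths. Its finite-dimensional distributions are symmetric and $SD$, and $K^k\circ_tL^k\subseteq(K\circ_tL)^k$. Apply~\eqref{symineq} along an increasing sequence of finite subsets of $[0,1]$ that contain $1$ and have dense union. This shows that
\[
K\mapsto\PP\big(\bX(u)\in K\mbox{ for all }0\le u\le1\big)
\]
satisfies the logarithmic Brunn--Minkowski inequality on symmetric convex bodies.\\[1mm]
\noindent{\bf A mode that solves a Minkowski problem.} Let $\bb\in(0,1)^n$ and $r>0$. Let $(T_j,V_j)$, $1\le j\le n$, be independent pairs as in Proposition~\ref{propTV}, with parameters $b_j$ and $r$, and independent of $\bX\sim SD^n$. Then $(\bT,\bX-\bV)\sim SD^{2n}$. This vector is not symmetric about any point, and its density is proportional to
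\begin{equation}\label{defF}
F_{\bb,r}(\bt,\bz):=\PP(\bz\le\bX\le\bz+\bt)\prod_{j=1}^nt_j^{-b_j}e^{-rt_j},\qquad\bt\in(0,\infty)^n,\ \bz\in\RR^n.
\end{equation}
We set $F_{\bb,r}:=0$ for other $\bt$, and use the same definition for $r=0$. The next result is proved in Subsection~\ref{subsym}.

\begin{proposition}\label{propmode}
If $\bX\sim SD^n$ is symmetric with a nondegenerate Gaussian part and $r>0$, then $F_{\bb,r}$ has exactly one mode. It is $(\bt,-\bt/2)$, where $\bt$ is the unique solution of
\begin{equation}\label{minkowski}
t_j\,\partial_{t_j}\ln\PP(|\bX|\le\bt/2)=b_j+rt_j,\qquad1\le j\le n.
\end{equation}
\end{proposition}

Suppose that the law of $\bX$ is replaced by Lebesgue measure on a subspace and that $r=0$. The left-hand side of~\eqref{minkowski} is then a fixed multiple of the normalised cone volume of the $j$th pair of facets of a symmetric polytope. So~\eqref{minkowski} becomes the even logarithmic Minkowski problem with data $\bb$. This is the mechanism behind Corollary~\ref{corhard}.

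\begin{remark}\label{remopen}
Statement (iv) of Theorem~\ref{thmequiv} is a concrete form of what remains open. It asks whether
\[
t\mapsto\sup_{\bx\in\RR^n}\int_{(\bx+K_t)\cap(0,\infty)^n}\prod_{j=1}^nu_j^{a_j-1}e^{-u_j}\,\rmd\bu
\]
is log-concave for all $a_j>0$. If every $a_j\ge1$, this follows from Pr\'ekopa's theorem. For smaller $a_j$, the proof of Theorem~\ref{thmsym} suggests writing the density as a scale mixture of log-concave ones. Without symmetry, however, the best translation depends on the scales, and we have not been able to overcome this. By Remark~\ref{remweak}, an argument that loses a subexponential factor would be enough.\halmos
\end{remark}

\section{Proofs}\label{secproofs}
\subsection{Proofs of Lemmas~\ref{lemapprox}--\ref{lemQ}}\label{subprel}
\noindent{\bf Proof of Lemma~\ref{lemapprox}.} By~\cite[Theorem~17.5]{Sa99}, the L\'evy measure of $\bX$ has the form
\[
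A\mapsto\int\!\!\int_0^1\eins_A(u\by)\,\frac{\rmd u}u\,\nu_0(\rmd\by),
\]
where $\nu_0$ is a L\'evy measure with a finite logarithmic moment at infinity. Let $D(a)$ denote a driftless positive infinitely divisible variable with L\'evy density $a/u$ on $(0,1)$. Restrict $\nu_0$ to a large compact annulus and then approximate it by finitely supported measures. The Gaussian part is obtained from $(D(a)-a)/\sqrt{a/2}$ as $a\to\infty$. Thus $\bX$ is a limit of vectors
\begin{equation}\label{dickman}
\bc+\sum_{j=1}^mD_j\by_j,\qquad D_j\eqd D(a_j)\mbox{ independent}.
\end{equation}
{\bf (i).} The sum of $N$ independent variables with density $(a/N)u^{a/N-1}$ on $(0,1)$ has characteristic function
\[
\Big(1+\frac aN\int_0^1(e^{{\rm i}\theta u}-1)u^{a/N-1}\,\rmd u\Big)^N,
\]
so it converges in law to $D(a)$.\\[1mm]
{\bf (ii).} A symmetric $\bX$ is the difference of two independent copies of its convolution square root, which is $SD$. It is therefore a limit of sums $\sum_j(D_j-D_j')\by_j$, where the $D_j'$ are independent copies of the $D_j$. The sum of $2N$ variables as in (i), given independent random signs, converges to $D(a)-D'(a)$.\\[1mm]
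{\bf (iii).} In~\eqref{dickman}, multiply the L\'evy densities of the $D_j$ by $e^{-\delta u}$ and add $\varepsilon\bW$, for small $\delta,\varepsilon>0$. Let $f$ be the resulting density. The probability density proportional to $e^{\skal\bth\bx}f(\bx)$ has the same form, with another $\bc$ and with $\delta-\skal\bth{\by_j}$ in place of $\delta$. Hence it is $SD$ for small $\bth$. Being a Gaussian convolution, it is Lipschitz and vanishes at infinity. Each of its modes is a subgradient at $\bth$ of the finite convex function $\bth\mapsto\max_\bx\{\ln f(\bx)+\skal\bth\bx\}$. So the mode is unique for almost every $\bth$, and we let $\bth\to\bnull$ through such values.\halmos\\[2mm]
\noindent{\bf Proof of Lemma~\ref{lemstar}.} {\bf (i).} The affine invariance is clear. Let $\bX_k\to\bX$ in law, where $\bX_k$ has centre $\bm_k$. Choose a ball $C$ with $\PP(\bX_k\in C)>1-2^{-n-1}$ for all $k$. By~\eqref{defstar} with $b=1/2$, we have $\PP(\bX_k\in(\bm_k+C)/2)>2^{-n-1}$, so $(\bm_k+C)/2$ meets $C$. Hence $(\bm_k)$ is bounded. Along a subsequence, we pass to the limit in~\eqref{defstar} for bounded continuous $g\ge0$, and this implies~\eqref{defstar} for Borel $g$.\\[1mm]
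{\bf (ii).} By~\eqref{defstarf}, $\bm$ is a mode. If there were another, $f$ would be constant on the segment joining the two. By analyticity, it would then be constant on the maximal interval of that line which contains the segment and lies in $\{f>0\}$. But $f$ tends to zero at the ends of this interval.\halmos\\[2mm]
\noindent{\bf Proof of Lemma~\ref{lemQ}.} {\bf (i).} Suppose that $\PP(\bX_k\in\bx_k+C_k)\to\alpha>0$ along a subsequence. By tightness, we may assume that $\bx_k\to\bx$. The portmanteau theorem gives $\alpha\le\PP(\bX\in\bx+C+\varepsilon\DD)$ for every $\varepsilon>0$, and hence $\alpha\le Q_\bX(C)$.\\[1mm]
{\bf (ii).} The portmanteau theorem also gives $\liminf_kQ_{\bX_k}(K+\varepsilon\DD)\ge Q_\bX(K)$. Apply (BM) for $\bX_k$ to $K+\varepsilon\DD$ and $L+\varepsilon\DD$. Then let $k\to\infty$ and $\varepsilon\to0$, using (i) both times. For (LBM), enlarge the boxes by adding $\varepsilon\be$ to $\bs$.\\[1mm]
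{\bf (iii).} Translations are harmless, so let $A$ be a linear map. For $\bx_0,\bx_1$ and $R>0$, put
\[
C_0:=R\DD\cap A^{-1}(\bx_0+K),\qquad C_1:=R\DD\cap A^{-1}(\bx_1+L).
\]
Then $A$ maps $(1-t)C_0+tC_1$ into a translate of $K_t$. Therefore
\[
Q_{A\bX}(K_t)\ge\PP(\bX\in C_0)^{1-t}\,\PP(\bX\in C_1)^t,
\]
which is trivial if one of the two sets is empty. Let $R\to\infty$ and take suprema over $\bx_0$ and $\bx_1$.\halmos

\subsection{Proof of Proposition~\ref{propTV}}\label{subTV}
Put $\beta:=1-b$. For $p,q>0$ with $p\ne q$,
\begin{equation}\label{laplace}
\int_0^\infty\!\!\int_0^tt^{-b}e^{-pv-q(t-v)}\,\rmd v\,\rmd t=\Gamma(\beta)\,(pq)^{-\beta}\,\frac{p^\beta-q^\beta}{p-q}.
\end{equation}
Let $\pi\eta(y):=\arg(1-y^\beta e^{-{\rm i}\pi\beta})$ for $y>0$. As $y$ grows, the point $1-y^\beta e^{-{\rm i}\pi\beta}$ moves along a half-line from $1$ into the upper half-plane. So $\eta$ increases from $0$ to $1-\beta$, and $\eta(y)=O(y^\beta)$ near $0$. We claim that
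\begin{equation}\label{stieltjes}
\ln\frac{1-x^\beta}{1-x}=-\int_0^\infty\ln(1+x/y)\,\rmd\eta(y),\qquad x>0.
\end{equation}
Both sides are holomorphic in the upper half-plane. There the imaginary part of the left-hand side is $\arg(1-x^\beta)-\arg(1-x)$, with both arguments in $(-\pi,0)$. Hence both sides have bounded imaginary parts. In each case the boundary values are $0$ on the positive half-line and $-\pi\eta(y)$ at $-y$. So the imaginary parts agree, and the two sides differ by a constant. Letting $x\searrow0$ shows that this constant is zero.

Taking $x=q/p$ in~\eqref{stieltjes}, we obtain
\[
\frac{p^\beta-q^\beta}{p-q}=\exp\Big\{-\int_0^\infty\ln(p+q/y)\,\rmd\eta(y)\Big\}.
\]
Now use~\eqref{laplace} with $p=r+\xi_1$ and $q=r+\xi_2$, where $\xi_1,\xi_2\ge0$, and normalise. The Laplace exponent of $(V,T-V)$ is
\[
\beta\ln\Big(1+\frac{\xi_1}r\Big)+\beta\ln\Big(1+\frac{\xi_2}r\Big)+\int_0^\infty\ln\Big(1+\frac{y\xi_1+\xi_2}{r(1+y)}\Big)\,\rmd\eta(y).
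\]
Discretising $\eta$ shows that $(V,T-V)$ is a limit of $MG^2$ vectors. So is $(T,V)$, its image under a matrix with nonnegative entries.\halmos

\subsection{A Concavity Criterion for Proving Theorem~\ref{thmequiv}}\label{subconv}
A function all of whose linear perturbations have a unique maximiser should be concave. We need a version of this principle in which only some slopes are available.

\begin{lemma}\label{lemconv}
Let $H$ be a Euclidean space and $q:H\to\RR$ be continuous. Let $\ell_i(\bl):=\skal\bl{\bw_i}+c_i$, $1\le i\le m$, be affine functions on $H$ such that $\Lambda:=\{\bl:\ell_i(\bl)>0\mbox{ for all }i\}$ is nonempty. Assume that\\[1mm]
(a) for each $\bl\in\Lambda$, the function $\bh\mapsto q(\bh)-\skal\bl\bh$ has exactly one mode;\\[1mm]
(b) for each $i$ and $\bh$, the function $u\mapsto q(\bh+u\bw_i)+c_iu$ is nondecreasing.\\[1mm]
Then $q$ is concave.
\end{lemma}

\noindent{\bf Proof.} Let $\bh(\bl)$ be the mode in (a) and $\psi(\bl)$ the maximal value. Then $\psi$ is finite and convex on the open set $\Lambda$, and hence locally bounded. It follows that, for $\bl'$ near a given $\bl\in\Lambda$, there are $C,\rho>0$ with $q(\bh)-\skal{\bl'}\bh\le C-\rho\|\bh\|$ for all $\bh$. So $\bh(\cdot)$ is locally bounded and, by uniqueness, continuous. The inequalities
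\[
-\skal{\bl'-\bl}{\bh(\bl)}\le\psi(\bl')-\psi(\bl)\le-\skal{\bl'-\bl}{\bh(\bl')}
\]
now show that $\psi$ is differentiable, with $\nabla\psi(\bl)=-\bh(\bl)$.

Fix $\bh\in H$ and $\delta>0$. Since $\psi(\bl)+\skal\bl\bh\ge\|\bl\|+\min_{\bh+\DD}q$, the function
\[
\bl\mapsto\psi(\bl)+\skal\bl\bh-\delta\sum_{i=1}^m\ln\ell_i(\bl)
\]
tends to $+\infty$ at the boundary of $\Lambda$ and at infinity. At a minimiser $\bl$, we have $\bh=\bh(\bl)+\delta\sum_i\bw_i/\ell_i(\bl)$. By (b),
\[
q(\bh)\ge q(\bh(\bl))-\delta\sum_{i=1}^m\frac{c_i}{\ell_i(\bl)}=\psi(\bl)+\skal\bl\bh-m\delta.
\]
On the other hand, $q(\bh)\le\psi(\bl)+\skal\bl\bh$ for every $\bl\in\Lambda$. As $\delta$ is arbitrary, $q$ is an infimum of affine functions.\halmos

\subsection{Proof of Theorem~\ref{thmequiv}: From Unimodality to (BM)}\label{subBM}
We use the following observation twice. If finitely many vectors lie in an open half-space $\{\skal\bu\cdot>0\}$, then some invertible linear map sends them into the positive orthant. Indeed, its rows may be taken to be linearly independent vectors close to $\bu$.\\[1mm]
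{\bf (i)$\Rightarrow$(ii).} This holds since $MG^n\subseteq SD^n$.\\[1mm]
{\bf (ii)$\Rightarrow$(iii).} Up to a translation, $\bN\eqd\sum_iW_i\by_i$ for a basis $\by_1,\dots,\by_n$. Choose $\bu\in(0,\infty)^n$ orthogonal to none of the $\by_i$, and change signs so that $\skal\bu{\by_i}>0$. Each $W_i$ is a limit of centred and scaled gamma variables. By the observation, $\bX+\bN$ is a limit of invertible affine images of $MG^n$ vectors. It is star unimodal by Lemma~\ref{lemstar}(i). Its density is positive, real-analytic and vanishes at infinity, so Lemma~\ref{lemstar}(ii) applies.\\[1mm]
{\bf (iii)$\Rightarrow$(iv).} Let $\bG$ have $n$ independent gamma components. By approximation from outside and Lemma~\ref{lemQ}(i), we may assume that $K$ and $L$ are polytopes with nonempty interior. Let the rows of the $m\times n$ matrix $A$ be the outer facet normals of $K+L$, and put $P(\bh):=\{\bx:A\bx\le\bh\}$. If $\bh_0$ and $\bh_1$ are the support numbers of $K$ and $L$, then
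\[
K=P(\bh_0),\qquad L=P(\bh_1),\qquad K_t=P(\bh_t),\quad\bh_t:=(1-t)\bh_0+t\bh_1.
\]
The matrix $A$ is injective. Let $H$ be the orthogonal complement of its range, and $\Lambda:=H\cap(0,\infty)^m$. The vector of facet areas of $K+L$ lies in $\Lambda$ if the normals have unit length, so $\Lambda\ne\emptyset$. For $\varepsilon>0$, define
\[
\phi(\bh):=\PP(A\bG+\varepsilon\bW\le\bh),\qquad q(\bh):=\ln\sup_{\bx\in\RR^n}\phi(\bh+A\bx),\qquad\bh\in\RR^m.
\]
As $\phi$ is positive and Lipschitz, $q$ is finite and continuous. It depends only on the projection of $\bh$ to $H$, and it is nondecreasing in each coordinate.

Fix $\bl\in\Lambda$, and let $\bE$ have independent exponential components with rates $\lambda_i$, independent of $\bG$. Since $\skal\bl{A\bG}=0$, the density of $A\bG+\bE+\varepsilon\bW$ at $\bh$ is
\[
\Big(\prod_i\lambda_i\Big)e^{-\skal\bl\bh}\,\EE\big[e^{\varepsilon\skal\bl\bW};\,A\bG+\varepsilon\bW\le\bh\big]=c\,e^{-\skal\bl{\bh-\varepsilon^2\bl}}\phi(\bh-\varepsilon^2\bl),
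\]
for a constant $c>0$.

The vector $A\bG+\bE$ is a sum of independent gamma multiples of the vectors $A\be_j$ and $\be_i$. Choose $\bu$ with $\skal\bu{A\be_j}=1$ for all $j$. For small $\delta>0$, the vector $\bl+\delta\bu$ has positive inner product with all the $A\be_j$ and $\be_i$. So an invertible linear map turns $A\bG+\bE$ into an $MG^m$ vector. By (iii), the function $e^{-\skal\bl\bh}\phi(\bh)$ has exactly one mode in $\RR^m$. It also vanishes at infinity, so the supremum defining $q$ is attained. Consequently $q(\bh)-\skal\bl\bh$ has exactly one mode in $H$. Lemma~\ref{lemconv}, with $c_i=0$ and $\bw_i$ the projection of $\be_i$ to $H$, shows that $q$ is concave.

It remains to remove the noise. For $\delta>0$, put $\kappa:=\PP(\varepsilon\max_i|W_i|>\delta)$. Then
\[
e^{q(\bh)}\le Q_\bG(P(\bh+\delta\be))+\kappa,\qquad Q_\bG(P(\bh))\le e^{q(\bh+\delta\be)}+\kappa.
\]
Use the concavity of $q$ at the points $\bh_0+\delta\be$, $\bh_t+\delta\be$ and $\bh_1+\delta\be$, and let $\varepsilon\to0$. This yields
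\[
Q_\bG(P(\bh_t+2\delta\be))\ge Q_\bG(K)^{1-t}\,Q_\bG(L)^t.
\]
Letting $\delta\to0$ and using Lemma~\ref{lemQ}(i) gives (BM).\\[1mm]
{\bf (iv)$\Rightarrow$(v).} By Lemmas~\ref{lemapprox}(i) and~\ref{lemQ}, it suffices to prove (BM) for a vector $\bU$ in $\RR^n$ as in Lemma~\ref{lemapprox}(i). Let $\bG$ have independent gamma components with shapes $a_j\in(0,1)$ and common rate $r$. By (iv) and Lemma~\ref{lemQ}(iii), the vector $(\bG,\bG)$ satisfies (BM). Now
\[
Q_{(\bG,\bG)}(K\times[\bnull,\be])=\sup_{\bx,\bz}\PP\big(\bG\in(\bx+K)\cap[\bz,\bz+\be]\big),
\]
and the supremum may be restricted to $\bz=\bnull$. Indeed, if $z_j<0$, raising $z_j$ to $0$ does not decrease the probability. If $z_j>0$, neither does subtracting $z_j\be_j$ from both $\bx$ and $\bz$, because the density of $G_j$ decreases on $(0,\infty)$.

On $[\bnull,\be]$, the ratio of the densities of $\bG$ and $\bU$ lies between $c_re^{-nr}$ and $c_r$, for some constant $c_r>0$. Hence, for every compact $K$,
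\[
c_r^{-1}\,Q_{(\bG,\bG)}(K\times[\bnull,\be])\to Q_\bU(K),\qquad r\to0.
\]
So $\bU$ satisfies (BM).\halmos

\subsection{Proof of Theorem~\ref{thmequiv}: From (BM) or (LBM) to Unimodality}\label{subback}
{\bf (v)$\Rightarrow$(i) and (vi)$\Rightarrow$(i).} By Lemmas~\ref{lemapprox}(iii) and~\ref{lemstar}(i), we may assume that $\bX\sim SD^n$ has a Lipschitz density $f$ that vanishes at infinity and has a single mode $\bm$. The idea is to probe $f$ along a ray with a gamma variable of very small shape.

Fix $\by\in\RR^n$, and let $G$ be an independent gamma variable with shape $a\in(0,1)$ and rate $1$. Apply (v) or (vi) to $(\bX-G\by,G)\sim SD^{n+1}$ and the boxes $[\bnull,\delta\be]\times[0,l]$. Divide by $\delta^n$ and let $\delta\to0$. As $f$ is uniformly continuous, we find that
\[
M_a(l):=\sup_{\bx,z}\EE\big[f(\bx+G\by);\,z\le G\le z+l\big]
\]
is log-concave in $l>0$ under (v), and log-concave in $\ln l$ under (vi).

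The supremum may again be restricted to $z=0$. For $z<0$ this is clear. For $z>0$, replace $(\bx,z)$ by $(\bx+z\by,0)$ and use that $G$ has a decreasing density.

Since $1/\Gamma(a)\sim a$ as $a\to0$ and $f$ is bounded and Lipschitz, we have, uniformly in $\bx$,
\[
\EE\big[f(\bx+G\by);\,G\le l\big]=f(\bx)+aJ(\bx,l)+o(a),
\]
where
\[
J(\bx,l):=\int_0^l\big(f(\bx+u\by)-f(\bx)\big)e^{-u}\,\frac{\rmd u}u-f(\bx)\int_l^\infty e^{-u}\,\frac{\rmd u}u.
\]
The function $J(\cdot,l)$ is bounded and continuous, and every maximising sequence for $f$ converges to $\bm$. Hence $M_a(l)=f(\bm)+aJ(\bm,l)+o(a)$, that is,
\[
\frac1a\ln\frac{M_a(l)}{f(\bm)}\to\frac{J(\bm,l)}{f(\bm)},\qquad a\to0.
\]
So $J(\bm,\cdot)$ is concave in $l$ under (v), and concave in $\ln l$ under (vi). Its derivative is $e^{-l}f(\bm+l\by)/l$. Replacing $(\by,l)$ by $(R\by,l/R)$ and letting $R\to\infty$ removes the exponential factor.

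Under (vi), we conclude that $l\mapsto f(\bm+l\by)$ is nonincreasing, as required. Under (v), we conclude only that $f(\bm+l\by)/l$ is nonincreasing. In that case we use the tensor power trick. Apply the conclusion to $N$ independent copies of $\bX$ and the direction $(\by,\dots,\by)$. It shows that $f(\bm+l\by)/l^{1/N}$ is nonincreasing, and we let $N\to\infty$.\halmos

\subsection{Proof of Theorem~\ref{thmequiv}: From Unimodality to (LBM)}\label{subLBM}
{\bf (i)$\Rightarrow$(vi).} Assume (i), so that (v) is also available. By Lemma~\ref{lemQ}(ii), we may assume that $\bX\sim SD^n$ contains an independent summand $\varepsilon\bW$. Its density $f$ is then bounded, positive and continuous. The function $\PP(\bz\le\bX\le\bz+\bt)$ is Lipschitz and real-analytic for $\bt\in(0,\infty)^n$, and
\begin{equation}\label{boxbound}
\PP(\bz\le\bX\le\bz+\bt)\le\prod_{j=1}^n\min\{1,t_j/\varepsilon\}.
\end{equation}
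Put $Q(\bt):=Q_\bX([\bnull,\bt])$ and $q(\bs):=\ln Q(e^\bs)$, which is continuous. We verify the hypotheses of Lemma~\ref{lemconv} for $\Lambda=(0,1)^n$, described by the $2n$ affine functions $b_j$ and $1-b_j$.\\[1mm]
{\em Condition (a).} Let $\bb\in(0,1)^n$. By~\eqref{boxbound}, the functions $F_{\bb,r}$ in~\eqref{defF} are continuous on $\RR^{2n}$ and vanish at infinity, for all $r\ge0$. For $r>0$, Proposition~\ref{propTV} shows that $F_{\bb,r}$ is a multiple of an $SD$ density. By (i), it satisfies~\eqref{defstarf} about one of its modes.

As $r\searrow0$, we have $F_{\bb,r}\nearrow F_{\bb,0}$, so these modes stay bounded. Therefore $F_{\bb,0}$ satisfies~\eqref{defstarf} about a limit point of them. By Lemma~\ref{lemstar}(ii), $F_{\bb,0}$ has exactly one mode. Since
\[
q(\bs)-\skal\bb\bs=\ln\max_\bz F_{\bb,0}(e^\bs,\bz),
\]
condition (a) follows.\\[1mm]
{\em Condition (b).} Clearly $Q$ is nondecreasing in each $t_j$. We must show that $Q(\bt)/t_j$ is nonincreasing in $t_j$, and we may take $j=1$. Write $\bt=(t_1,\tilde\bt)$ and $\bX=(X_1,\tilde\bX)$; if $n=1$, the second block is absent. By (v), the function $\tilde\bt\mapsto\ln Q(t_1,\tilde\bt)$ is concave. As it is also nondecreasing,
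\begin{equation}\label{legendre}
Q(t_1,\tilde\bt)=\inf_{\bl}e^{\skal\bl{\tilde\bt}}\,\Psi(t_1,\bl),\qquad\Psi(t_1,\bl):=\sup_{\bu}e^{-\skal\bl\bu}Q(t_1,\bu),
\end{equation}
where $\bl$ and $\bu$ range over $(0,\infty)^{n-1}$.

Fix $\bl$. Let $\bE$ and $\bE'$ be independent of each other and of $\bX$, each with independent exponential components of rates $\lambda_j$. The vector $(X_1,\tilde\bX+\bE,\tilde\bX-\bE')$ is $SD$. It has a continuous density $g$, given by
\[
g(x_1,\bz+\bu,\bz)=\Big(\prod_j\lambda_j^2\Big)e^{-\skal\bl\bu}\int_{[\bz,\bz+\bu]}f(x_1,\tilde\bx)\,\rmd\tilde\bx
\]
for $\bu\ge\bnull$, and $g=0$ otherwise. Hence $\Psi(t_1,\bl)/t_1$ is, up to a factor depending only on $\bl$, the supremum of the averages of $g$ over segments of length $t_1$ parallel to $\be_1$. By (i), $g$ satisfies~\eqref{defstarf}. So contracting such a segment towards the centre does not decrease the average. Thus $\Psi(t_1,\bl)/t_1$ is nonincreasing in $t_1$, and by~\eqref{legendre} so is $Q(\bt)/t_1$.

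Lemma~\ref{lemconv} now shows that $q$ is concave. This completes the proof of Theorem~\ref{thmequiv}.\halmos\\[2mm]
\noindent{\bf Proof of Corollary~\ref{corhard}.} By Theorem~\ref{thmequiv}, we may assume (vi). Let $\bp_1,\dots,\bp_m$ span $\RR^n$, and put $\bX:=\sigma(\skal{\bp_i}\bW)_{1\le i\le m}$. By Pr\'ekopa's theorem, $\bz\mapsto\PP(|\bX-\bz|\le e^\bs)$ is log-concave. It is also even, so it is largest at $\bz=\bnull$. Hence (LBM) says that $\bs\mapsto\PP(|\bX|\le e^\bs)$ is log-concave. Multiplying by $(2\pi\sigma^2)^{n/2}$ and letting $\sigma\to\infty$ gives~\eqref{slabs}.\halmos

\subsection{Proofs of the Unconditional Results}\label{subsym}
\noindent{\bf Proof of Theorem~\ref{thmsym}.} As in~\cite{ENT18}, we combine a scale mixture with Pr\'ekopa's theorem, but we mix uniform laws instead of Gaussian ones. First let $\bX=B\bU$ be as in Lemma~\ref{lemapprox}(ii), with $\bU$ in $\RR^m$. Since
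\[
|u|^{a-1}=(1-a)\int_\RR e^{(a-1)r}\,\eins_{\{|u|\le e^r\}}\,\rmd r,\qquad0<a<1,
\]
there is a constant $c>0$ such that, for Borel sets $C\subseteq\RR^n$,
\begin{equation}\label{mixture}
\PP(\bX\in C)=c\int_{\RR^m}e^{\sum_j(a_j-1)r_j}\,\big|\{\bu:|\bu|\le\be,\ |\bu|\le e^\br,\ B\bu\in C\}\big|\,\rmd\br.
\end{equation}
Take $C=[-e^\bs,e^\bs]$. By~\eqref{slabs}, the integrand is log-concave in $(\br,\bs)$. Pr\'ekopa's theorem then shows that
\begin{equation}\label{symbox}
\bs\mapsto\PP(|\bX|\le e^\bs)\quad\mbox{is log-concave}.
\end{equation}
Next take $C=\bx+K$ for a symmetric convex body $K$. The volume in~\eqref{mixture} is even and log-concave in $\bx$. This gives the known property~\cite{Ka77,Wo78} that
\begin{equation}\label{anderson}
u\mapsto\PP(\bX\in u\bx+K)\quad\mbox{is nonincreasing on }[0,\infty).
\end{equation}
Both~\eqref{symbox} and~\eqref{anderson} pass to limits in law, by enlarging the sets slightly and using the portmanteau theorem as in Lemma~\ref{lemQ}(ii). By Lemma~\ref{lemapprox}(ii), they hold for every symmetric $\bX\sim SD^n$.

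Now~\eqref{anderson} gives $Q_\bX(K)=\PP(\bX\in K)$, and together with~\eqref{symbox} it gives (LBM). Finally, let $(\bp_i)$ be dense in the unit sphere, and apply~\eqref{symbox} to the symmetric $SD$ vector $(\skal{\bp_i}\bX)_{1\le i\le k}$. We obtain
\[
\PP\big(|\skal{\bp_i}\bX|\le h_K(\bp_i)^{1-t}h_L(\bp_i)^t,\ 1\le i\le k\big)\ge\PP(\bX\in K)^{1-t}\,\PP(\bX\in L)^t.
\]
As $k\to\infty$, these events decrease to $\{\bX\in K\circ_tL\}$, which proves~\eqref{symineq}.\halmos\\[2mm]
\noindent{\bf Proof of Corollary~\ref{corL2}.} Let $\bX'$ be an independent copy of $\bX$, and put $g_K(\by):=|K\cap(K+\by)|$. This function is continuous and even, and Fubini's theorem gives
\[
Q_{\bX,2}(K)^2=\EE\,g_K(\bX-\bX').
\]
Define
\[
K^*:=\big\{(\by,\bw)\in(K-K)\times\RR^n:\ \max\nolimits_i|w_i|\le g_K(\by)^{1/n}\big\}.
\]
If $\by_t=(1-t)\by_0+t\by_1$, then
\[
K_t\cap(K_t+\by_t)\supseteq(1-t)\big(K\cap(K+\by_0)\big)+t\big(L\cap(L+\by_1)\big).
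\]
By the classical Brunn--Minkowski inequality, $(1-t)K^*+tL^*\subseteq(K_t)^*$. Taking $L=K$ shows in particular that $K^*$ is a symmetric convex body.

The vector $(\bX-\bX',\sigma\bW)$ is symmetric and $SD$. Theorem~\ref{thmsym} therefore bounds the probability that it lies in $(K_t)^*$ from below by the weighted geometric mean of the probabilities for $K^*$ and $L^*$. By dominated convergence,
\[
(\pi\sigma^2/2)^{n/2}\,\PP\big((\bX-\bX',\sigma\bW)\in K^*\big)\to\EE\,g_K(\bX-\bX'),\qquad\sigma\to\infty.
\]
The same limit holds for $L$ and $K_t$, and the result follows.\halmos\\[2mm]
\noindent{\bf Proof of Proposition~\ref{propmode}.} As $\bX$ contains an independent summand $\varepsilon\bW$, the bound~\eqref{boxbound} shows that $F_{\bb,r}$ has a mode. For fixed $\bt$, it follows from~\eqref{anderson} and Lemma~\ref{lemstar}(ii) that $\bz=-\bt/2$ is the only mode of $F_{\bb,r}(\bt,\cdot)$. By~\eqref{symbox}, and because $r>0$, the smooth function
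\[
\bs\mapsto\ln F_{\bb,r}(e^\bs,-e^\bs/2)=\ln\PP(|\bX|\le e^\bs/2)-\skal\bb\bs-r\sum_{j=1}^ne^{s_j}
\]
is strictly concave. Its mode is therefore its only critical point, and~\eqref{minkowski} is the equation for that point.\halmos

\end{document}
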